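# A short proof of the Haagerup–Pisier inequality

Claude

*Autonomous unpublished manuscript*

**Plan**

Introduction

§1. The inequality of degree $k$.

§2. Multilinear random series in the dual of a $C^*$-algebra.

§3. Complements.

## Introduction

Throughout, $A\subset B(H)$ and $B$ are $C^*$-algebras, not necessarily unital, and $u:A\to B$ is a bounded linear map. For a finite sequence $(a_i)$ in $A$, put
$$[(a_i)]_{(1)}=\max\Big\{\Big\|\sum a_i^*a_i\Big\|^{1/2},\ \Big\|\sum a_ia_i^*\Big\|^{1/2}\Big\}.$$
The non-commutative little Grothendieck theorem of Pisier [P1], with the constant obtained by Haagerup [H], gives the following (see also [LPP]).

**Theorem 0.1.** *One has $[(u(a_i))]_{(1)}\le\sqrt2\,\|u\|\,[(a_i)]_{(1)}$.*

Haagerup and Pisier [HP] extended this to families with any number of indices. With two indices, the relevant norm is
$$[(a_{ij})]_{(2)}=\max\Big\{\|(a_{ij})\|_{M_n(A)},\ \|(a_{ji})\|_{M_n(A)},\ \Big\|\sum a_{ij}^*a_{ij}\Big\|^{1/2},\ \Big\|\sum a_{ij}a_{ij}^*\Big\|^{1/2}\Big\}.$$
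They proved the next statement with $4$ in place of $2$.

**Theorem 0.2.** *One has $[(u(a_{ij}))]_{(2)}\le2\,\|u\|\,[(a_{ij})]_{(2)}$.*

For the general case, write $[n]=\{1,\dots,n\}$ and let $a=(a_J)_{J\in[n]^k}$ be a family in $A$. A subset $\alpha\subset[k]$ splits each index as $J=(i,j)$, with $i\in[n]^{\alpha^c}$ and $j\in[n]^\alpha$. Here $[n]^\emptyset$ is a single point. Define
$$\|a\|_\alpha=\big\|(a_{ij}):\ell_2([n]^\alpha,H)\to\ell_2([n]^{\alpha^c},H)\big\|,\qquad [a]_{(k)}=\max_{\alpha\subset[k]}\|a\|_\alpha .$$
We write $u(a)$ for $(u(a_J))$.

**Theorem 0.k.** *For all $k,n\ge1$ and all families $a=(a_J)_{J\in[n]^k}$ in $A$,*
$$[u(a)]_{(k)}\le K_k\,\|u\|\,[a]_{(k)},\tag{0.1}$$
*where $K_1=\sqrt2$ and $K_k=2$ for $k\ge2$. These constants are best possible.*

The main theorem of [HP] is (0.1) with the constant $2^{3k/2-1}$, which is at least $K_k$ for every $k$. The proof there is an induction on $k$. It takes Theorem 0.1 as known, and at each step uses a completely bounded factorization of the operator space $E_n$ (see Remark 3.2) through the reduced $C^*$-algebra of a free group.

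In §1 we prove (0.1) directly, for all $k$ at once, from Parseval's identity, the Cauchy–Schwarz inequality and the identity
$$2X=W+XW^*X,\qquad\text{where } W=2X(1+X^*X)^{-1}\text{ is a contraction}.$$
There is no induction, and no use of free groups or completely bounded maps. Theorem 0.1 is not assumed: it comes out as the case $k=1$.

The closest earlier argument is that of Haagerup and Musat [HM], who treat the non-commutative Khintchine inequality in $L_1$, that is, degree one. They truncate a random series $X$, show by a fourth moment estimate that the remainder $R$ has small coefficients, and iterate. They credit ideas of Pisier for this method, and Li and Shi [LS] have recently adapted it to Haar unitaries. Our proof follows the same scheme. A different route to such Khintchine inequalities, by extrapolation, is developed in [P2] and [PR].

In [HM] the remainder is controlled through $\mathbb E R^*R$ and $\mathbb E RR^*$, by Bessel's inequality. This reaches the norms $\|\cdot\|_\alpha$ for $\alpha=\emptyset$ and $\alpha=[k]$, and these two do not control the others. The additional idea here is to write the remainder as $XYX$ with $Y$ bounded, and to let one copy of $X$ act on each of the two test vectors. One estimate then handles every $\alpha$. The contraction $W$ is the one familiar from Kaplansky's density theorem [K].

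In §2 the same argument yields the multilinear Khintchine inequality of [HP, Theorem 3.5], with $2^{k/2}$ in place of $2^{2k}$. In §3 we show that all these constants are optimal, using tensor powers of an example of Haagerup and Itoh [HI]. I have not found the optimal constants for $k\ge2$ in the literature. The results on projections in [HP, §4] are not considered here.

## §1. The inequality of degree $k$

Fix $n$ and $k$, and abbreviate $[a]_{(k)}$ to $[a]$. This is a norm which dominates each $\|a_J\|$. Taking adjoints exchanges $\|\cdot\|_\alpha$ and $\|\cdot\|_{\alpha^c}$, so $[(a_J^*)]=[(a_J)]$.

Let $z_{r,q}$ ($r\in[k]$, $q\in[n]$) be the coordinates on the torus $\Omega=\mathbf T^{kn}$, and let $\mathbb E$ be integration against its Haar probability measure. For $\alpha\subset[k]$ and $j\in[n]^\alpha$, put
$$\varepsilon_j=\prod_{r\in\alpha}z_{r,j_r}.$$
Thus $\varepsilon_J=\varepsilon_i\varepsilon_j$ when $J=(i,j)$. To a continuous function $F:\Omega\to A$ we attach the family of Fourier coefficients
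$$\widehat F=\big(\mathbb E\,\bar\varepsilon_JF\big)_{J\in[n]^k}.$$

Given $\alpha$ and unit vectors $(x_j)\in\ell_2([n]^\alpha,H)$ and $(y_i)\in\ell_2([n]^{\alpha^c},H)$, set
$$\xi=\sum_j\bar\varepsilon_jx_j,\qquad\eta=\sum_i\varepsilon_iy_i.\tag{1.1}$$
Inner products being linear in the first variable, we have $\sum_{i,j}\langle\widehat F_{ij}x_j,y_i\rangle=\mathbb E\langle F\xi,\eta\rangle$. Hence
$$\|\widehat F\|_\alpha=\sup\big|\mathbb E\langle F\xi,\eta\rangle\big|,\tag{1.2}$$
the supremum being over all pairs (1.1). Since $\mathbb E\|\xi\|^2=\mathbb E\|\eta\|^2=1$, it follows that
$$[\widehat F]\le\|F\|_\infty.\tag{1.3}$$
This easy inequality is the dual form of [HP, Lemma 3.2].

**Lemma 1.1.** *Let $X=\sum_J\varepsilon_Ja_J$. For every continuous $Y:\Omega\to A$,*
$$\big[\widehat{XYX}\big]\le2^{k/2}\,[a]^2\,\|Y\|_\infty .$$

**Proof.** Fix $\alpha$, and let $\xi,\eta$ be as in (1.1). We claim that
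$$\mathbb E\|X\xi\|^2\le2^{|\alpha|}[a]^2,\qquad\mathbb E\|X^*\eta\|^2\le2^{k-|\alpha|}[a]^2.\tag{1.4}$$

Expand $X\xi=\sum_{J,l}\varepsilon_J\bar\varepsilon_l\,a_Jx_l$, where $J\in[n]^k$ and $l\in[n]^\alpha$. Sort the terms by the set $\beta\subset\alpha$ of positions at which $J$ and $l$ agree. Writing $J=(s,m)$ and $l=(t,m)$, with $m\in[n]^\beta$, $s\in[n]^{\beta^c}$ and $t\in[n]^{\alpha\setminus\beta}$, we get
$$X\xi=\sum_{\beta\subset\alpha}\ {\sum_{s,t}}'\ \varepsilon_s\bar\varepsilon_t\sum_{m}a_{sm}x_{tm},$$
where the prime means that $s_r\ne t_r$ for all $r\in\alpha\setminus\beta$.

No variable cancels in such a product $\varepsilon_s\bar\varepsilon_t$. It therefore determines $s$ and $t$, and hence $\beta$, so these characters are distinct. Apply Parseval's identity, drop the prime, and use the definition of $\|a\|_\beta$ for each fixed $t$:
$$\mathbb E\|X\xi\|^2\le\sum_{\beta\subset\alpha}\sum_t\sum_s\Big\|\sum_ma_{sm}x_{tm}\Big\|^2\le\sum_{\beta\subset\alpha}\|a\|_\beta^2\sum_{t,m}\|x_{tm}\|^2\le2^{|\alpha|}[a]^2 .$$
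This is the first half of (1.4). After the change of variables $z\mapsto\bar z$, the second half is the first one applied to $(a_J^*)$ and $\alpha^c$.

By Cauchy–Schwarz and (1.4),
$$\big|\mathbb E\langle XYX\xi,\eta\rangle\big|=\big|\mathbb E\langle YX\xi,X^*\eta\rangle\big|\le2^{k/2}[a]^2\|Y\|_\infty ,$$
and (1.2) gives the lemma. ∎

**Proposition 1.2.** *Let $p$ be a seminorm on $A^{[n]^k}$ and $M$ a constant such that $p(\widehat F)\le M\|F\|_\infty$ for all continuous $F:\Omega\to A$. Then $p(a)\le2^{k/2}M\,[a]$ for all $a$.*

**Proof.** Given $a$, let $X=\sum\varepsilon_Ja_J$, so that $\widehat X=a$. Then $p(a)\le M\|X\|_\infty\le Mn^k[a]$. Hence the least constant $C$ for which $p\le C[\,\cdot\,]$ is finite.

Put $W=2X(1+X^*X)^{-1}$. This is a continuous function with values in $A$, since $A$ is an ideal in $A+\mathbf C1$. We have
$$W^*W=4X^*X(1+X^*X)^{-2}\le1$$
and
$$W+XW^*X=2X(1+X^*X)^{-1}(1+X^*X)=2X .$$
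Taking Fourier coefficients and applying Lemma 1.1 with $Y=W^*$, we find
$$2p(a)\le p(\widehat W)+C\big[\widehat{XW^*X}\big]\le M+2^{k/2}C\,[a]^2 .$$
The supremum over $[a]\le2^{-k/2}$ gives $2\cdot2^{-k/2}C\le M+2^{-k/2}C$, that is, $C\le2^{k/2}M$. ∎

**Proof of (0.1).** Take $p(a)=[u(a)]$. By (1.3), applied in $B$,
$$p(\widehat F)=\big[\widehat{u\circ F}\big]\le\|u\|\,\|F\|_\infty .$$
Proposition 1.2 gives
$$[u(a)]_{(k)}\le2^{k/2}\,\|u\|\,[a]_{(k)}.\tag{1.5}$$
Since $k/2\le3k/2-1$, this already proves the theorem of [HP]. It also proves Theorems 0.1 and 0.2.

To obtain the constant $2$ for $k>2$, let $\alpha$ be a non-empty proper subset of $[k]$. Regard $a$ as a matrix indexed by $[n]^{\alpha^c}\times[n]^\alpha$, made square by adding zeros. Its norm $[\,\cdot\,]_{(2)}$ is the maximum of $\|a\|_\beta$ over the four sets $\beta=\alpha,\alpha^c,\emptyset,[k]$, and likewise for $u(a)$. By Theorem 0.2,
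$$\|u(a)\|_\beta\le2\|u\|\,[a]_{(k)}$$
for these four sets. As $\alpha$ varies, every subset of $[k]$ occurs. ∎

## §2. Multilinear random series in the dual of a $C^*$-algebra

For a family $\varphi=(\varphi_J)_{J\in[n]^k}$ in $A^*$, consider the dual norm
$$[\varphi]_{(k)}^*=\sup\Big\{\Big|\sum\varphi_J(a_J)\Big|\ :\ [a]_{(k)}\le1\Big\}.$$

**Theorem 2.1.** *For every such family,*
$$\mathbb E\Big\|\sum\varepsilon_J\varphi_J\Big\|_{A^*}\le[\varphi]^*_{(k)}\le2^{k/2}\,\mathbb E\Big\|\sum\varepsilon_J\varphi_J\Big\|_{A^*}.\tag{2.1}$$

For $k=1$ this is the inequality of [LPP], with the constant of [HM].

**Proof.** The function $S=\sum\bar\varepsilon_J\varphi_J$ has the same distribution as $\sum\varepsilon_J\varphi_J$. For continuous $F:\Omega\to A$,
$$\sum\varphi_J(\widehat F_J)=\mathbb E\,S(F).$$
So Proposition 1.2 applies to $p(a)=|\sum\varphi_J(a_J)|$ with $M=\mathbb E\|S\|$. This gives the right side of (2.1).

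For the left side, let $\delta>0$. Since $S$ is norm continuous, a partition of unity provides a continuous $F$ with $\|F\|_\infty\le1$ and $\operatorname{Re}S(F)\ge\|S\|-\delta$ everywhere. By (1.3) we have $[\widehat F]\le1$, whence $\mathbb E\|S\|-\delta\le[\varphi]^*_{(k)}$. ∎

## §3. Complements

We first complete the proof of Theorem 0.k. The matrices $c_i$ below come from [HI], and were used for the same purpose in degree one in [HM].

**Proposition 3.1.** *The constants $K_k$ in (0.1) and $2^{k/2}$ in (2.1) cannot be decreased, even for matrix algebras.*

**Proof.** Let $n=2m+1$. For $\lambda\in\mathbf C^n$ define
$$c(\lambda):\Lambda^m\mathbf C^n\to\Lambda^{m+1}\mathbf C^n,\qquad c(\lambda)v=\lambda\wedge v .$$
The two spaces have the same dimension $d$. Identifying them by a unitary, we regard $c(\lambda)$ as an element of $M_d$. Put $c_i=c(e_i)$.

In the standard bases, $c_i^*c_i$ projects onto the span of the $m$-fold wedges not containing $e_i$, and $c_ic_i^*$ projects onto the span of the $(m+1)$-fold wedges containing $e_i$. Therefore
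$$\sum c_i^*c_i=\sum c_ic_i^*=(m+1)1 .$$
Every unit vector $\lambda$ belongs to an orthonormal basis, so $c(\lambda)$ is a partial isometry of rank $\rho=\binom{2m}{m}$. Thus, for all $\lambda$,
$$\operatorname{Tr}|c(\lambda)|=\rho\|\lambda\|_2,\qquad\operatorname{Tr}c(\lambda)^*c(\lambda)=\rho\|\lambda\|_2^2 .$$
Consequently the functionals $\varphi_i(b)=\rho^{-1}\operatorname{Tr}(c_i^*b)$ satisfy
$$\Big\|\sum\lambda_i\varphi_i\Big\|=\|\lambda\|_2,\qquad\varphi_i(c_j)=\delta_{ij},\tag{3.1}$$
the second relation following by polarization.

Now take $A=M_d^{\otimes k}$, and put
$$c_J=c_{j_1}\otimes\dots\otimes c_{j_k},\qquad\varphi_J=\varphi_{j_1}\otimes\dots\otimes\varphi_{j_k}.$$
The matrix defining $\|(c_J)\|_\alpha$ is a tensor product of $k$ factors, each of which is the row or the column with entries $c_i$. Hence $[(c_J)]_{(k)}=(m+1)^{k/2}$.

The trace norm is multiplicative on tensor products, so (3.1) gives $\|\sum\varepsilon_J\varphi_J\|=n^{k/2}$ at every point of $\Omega$. On the other hand $\sum\varphi_J(c_J)=n^k$. The constant on the right of (2.1) is therefore at least $(n/(m+1))^{k/2}$, which tends to $2^{k/2}$ as $m\to\infty$.

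For (0.1), define $u:A\to M_n$ by
$$u(b)=\sum_i\varphi_i(b)\,e_{i1}\quad(k=1),\qquad u(b)=\sum_{i,j}(\varphi_i\otimes\varphi_j)(b)\,e_{ij}\quad(k=2).$$
Testing $u(b)$ against two unit vectors and using (3.1), we see that $\|u\|\le1$ in both cases.

* For $k=1$ we have $u(c_i)=e_{i1}$, and the column $(e_{i1})$ has norm $\sqrt n$.
* For $k=2$ we have $u(c_i\otimes c_j)=e_{ij}$, and $\|(e_{ij})\|_{M_n(M_n)}=n$.

The constant in (0.1) is thus at least $\sqrt{n/(m+1)}$ for $k=1$, and at least $n/(m+1)$ for $k=2$. These tend to $\sqrt2$ and $2$.

Finally, for $k>2$, keep the map $u$ of the case $k=2$. Put $a_J=c_{j_1}\otimes c_{j_2}$ if $j_3=\dots=j_k=1$, and $a_J=0$ otherwise. The norms $[a]_{(k)}$ and $[u(a)]_{(k)}$ are then the same as in degree two. ∎

**Remark 3.2.** The results of [HP] are also stated in terms of the operator space $E_n\subset M_n\oplus M_n$ spanned by the elements $\delta_i=e_{i1}\oplus e_{1i}$. That formulation follows as well.

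The algebra $(M_n\oplus M_n)^{\otimes k}\otimes A$ is a direct sum of copies of $M_n^{\otimes k}\otimes A$, indexed by the set $\alpha$ of factors in which the second summand is chosen. The $\alpha$-component of
$$\sum_J\delta_{j_1}\otimes\dots\otimes\delta_{j_k}\otimes a_J$$
is the matrix defining $\|a\|_\alpha$, bordered by zeros. So this tensor has norm $[a]_{(k)}$, as shown in [HP, Proposition 2.1]. For the minimal tensor product, (0.1) therefore reads
$$\big\|I\otimes u:E_n^{\otimes k}\otimes A\to E_n^{\otimes k}\otimes B\big\|\le K_k\|u\|,$$
and $[\varphi]^*_{(k)}$ in (2.1) is the norm of $(E_n^{\otimes k}\otimes A)^*$.
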